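\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\mathcal{O}_h}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Sym}{\mathrm{Sym}\,}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Quantization of semistable sheaves supported on a Lagrangian subvariety.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a smooth projective Lagrangian subvariety of a symplectic variety $X$ with a deformation quantization $\Oh$. We determine when a semistable coherent sheaf on an arbitrary infinitesimal neighborhood of $Y$ can be quantized to an $\Oh$-module. When it can, its quantizations correspond to its formal deformations as a sheaf on $X$. After inverting $h$, this accounts for all quantized sheaves supported on $Y$.
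\end{abstract}

\section*{Introduction.}

Let $X$ be a smooth complex algebraic variety of dimension $2n>0$ with an algebraic symplectic form $\omega$. Fix a deformation quantization $\Oh$ of $\OO_X$ compatible with $\omega$, and write its period, cf. \cite{BK}, as
$$
[\omega]+h\omega_1+h^2\omega_2+\ldots\in H^2_{DR}(X)[[h]].
$$
A \textit{quantization} of a coherent sheaf $F$ is an $h$-adically complete $\Oh$-module $M$ without $h$-torsion, together with an isomorphism $M/hM\simeq F$. Replacing $\Oh$ by $\OO_X[[h]]$ gives the notion of a \textit{formal deformation} of $F$.

Let $j:Y\to X$ be a smooth connected projective Lagrangian subvariety with ideal sheaf $I$, and put
$$
\theta=\frac12c_1(K_Y)+j^*\omega_1\in H^2_{DR}(Y).
$$
Baranovsky and Chen proved in Theorem 1 of \cite{BC} that a rank $r$ vector bundle $E$ on $Y$ has a quantization exactly when $j^*\omega_k=0$ for $k\geq2$, the bundle $\mathbb{P}(E)$ has a flat algebraic connection, and $c_1(E)=r\theta$.

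We study the same question for sheaves which are annihilated only by a power of $I$. These have no single formal local model, so the torsor argument of \cite{BC} does not apply. Nor can one quantize the layers $I^kF/I^{k+1}F$ separately, since they usually have the wrong first Chern class.

For a coherent sheaf $F$ supported on $Y$ set
$$
\ch(F)=\sum_k\ch(I^kF/I^{k+1}F)\in H^*_{DR}(Y).
$$
This class is additive. It defines the rank $r=r(F)$, the class $c_1(F)$ and the discriminant $\Delta(F)=c_1(F)^2-2r\,\ch_2(F)$. Fix an ample class $H$ on $Y$ and put $\mu(F)=c_1(F)H^{n-1}/r$. We call $F$ \textit{semistable} if it is pure of dimension $n$ and $\mu(F')\leq\mu(F)$ for all nonzero subsheaves $F'$.

\begin{theorem}\label{main}
A semistable sheaf $F\neq0$ on $X$ with set-theoretic support $Y$ has a quantization if and only if
\begin{enumerate}
\item $j^*\omega_k=0$ for all $k\geq2$;
\item $F$ satisfies Serre's condition $S_2$ and $\Delta(F)H^{n-2}=0$ (no condition if $n=1$);
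\item $c_1(F)=r\theta$.
\end{enumerate}
Conditions 2 and 3 together are equivalent to $\ch(F)=re^\theta$, and they imply that $F$ is Cohen--Macaulay. When all three hold, the groupoid of quantizations of $F$ is equivalent to the groupoid of its formal deformations.
\end{theorem}

This follows from a statement about categories. Let $\SSS$ consist of zero and the semistable sheaves supported on $Y$ with $\ch(F)=r(F)e^\theta$. For $\A=\Oh$ or $\OO_X[[h]]$, let $\SSS(\A)$ be the category of $\A$-modules which have a finite filtration with quotients in $\SSS$.

\begin{theorem}\label{cat}
\begin{enumerate}
\item[(a)] If $j^*\omega_k=0$ for $k\geq2$, there is a $\C[[h]]$-linear equivalence of abelian categories $\SSS(\OO_X[[h]])\simeq\SSS(\Oh)$ which is the identity on $\SSS$.
\item[(b)] Let $M$ be a quantization of any nonzero coherent sheaf supported on $Y$. Then $j^*\omega_k=0$ for $k\geq2$, and for some $m$ there is a submodule $h^mM\subset M'\subset M$ with $M'/hM'\in\SSS$.
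\end{enumerate}
\end{theorem}

Semistability cannot be omitted from Theorem \ref{main}, or replaced by the existence of a quantization to some fixed order. For every $N$ we give a sheaf which satisfies conditions 1--3 and can be quantized modulo $h^N$, but has no quantization.

Section 1 proves that the cohomological conditions are necessary. In Section 2 we degenerate a semistable sheaf to a graded Higgs bundle on $Y$. Section 3 studies a two-parameter family of algebras which contains both this degeneration and $\Oh$. In Section 4 we trivialize the corresponding family of categories, one parameter at a time, and prove the theorems. Section 5 contains examples and the questions that remain open.

\bigskip\noindent
Quantization of line bundles on Lagrangians was studied by D'Agnolo and Schapira \cite{DS} and by Baranovsky, Ginzburg, Kaledin and Pecharich \cite{BGKP}. After \cite{BC}, Leung and Yu \cite{LY} treated the equivariant case. Baranovsky \cite{Ba} found necessary conditions for bundles on coisotropic subvarieties, and Baranovsky and Huey \cite{BH} studied obstructions for bundles on $X$ itself. Maulik, Shen and Yin \cite{MSY} quantize certain sheaves on singular Lagrangians, starting from the smooth locus. Our Proposition \ref{chern} is a special case of a theorem of Baranovsky and Ginzburg, announced in \cite{Ba} and used in \cite{MSY}, which rests on the algebraic index theorem \cite{BNT}; we give a direct proof.

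For $X=T^*Y$, quantized by differential operators, the existence statement belongs to Simpson's nonabelian Hodge theory, cf. \cite{S2} and Theorem 9.1 of \cite{S3}. Our contribution is the passage to arbitrary $X$ and $\Oh$. It uses Simpson's results and the existence part of the theorem of \cite{BC}. For curves on surfaces, the degeneration of sheaves to Higgs bundles is due to Donagi, Ein and Lazarsfeld \cite{DEL}, see also \cite{Zh}. The algebra $\D$ of Section 3 is, up to completion, the one attached to a Lagrangian by Kashiwara and Schapira \cite{KS}.

\bigskip\noindent
\textbf{Notation.} We write $I_h\subset\Oh$ for the preimage of $I$. Periods and Chern classes are normalized as in \cite{BC}. Since $Y$ is projective, the group $H^2(Y,\Omega_Y^{\geq1})$ which classifies Picard algebroids is a subspace of $H^2_{DR}(Y)$. The shifts of a graded module $G$ are denoted by $G(d)$.

\section{The Chern character of a quantizable sheaf.}

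We attach to a quantization a projectively flat connection on an affine variety with the same cohomology as $Y$.

\begin{prop}\label{chern}
If a nonzero coherent sheaf $F$ supported on $Y$ has a quantization $M$, then $r(F)>0$, $\ch(F)=r(F)e^\theta$ and $j^*\omega_k=0$ for $k\geq2$.
\end{prop}

\begin{proof}
By \cite{Jo} there is a torsor $\pi:S\to Y$ under a vector bundle with $S=\mathrm{Spec}\,A$ affine. It induces an isomorphism on de Rham cohomology. Let $\W$ be the completion of $\OO_S\otimes_\C\Oh$ with respect to $h$ and the ideal of the graph of $j\pi$. Differentiation along $S$ gives a flat connection $d$ on $\W$.

By Sections 2 and 3 of \cite{BC}, $\W$ is a bundle of formal Weyl algebras whose structure group preserves the ideal of $Y$ and is an extension of $GL(n)$ by a pro-unipotent group. As $S$ is affine, the structure group reduces to $GL(n)$. Thus locally
$$
\W=\OO_S[[x_1,\ldots,x_n,y_1,\ldots,y_n,h]],\qquad[y_i,x_l]=\delta_{il}h.
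$$
Here the $x_i$ form a frame of $\pi^*\Omega^1_Y$, and the dual frame $y_i$ generates the ideal of $Y$ modulo $h$.

Choose a connection $\nabla_0$ on $\pi^*\Omega^1_Y$ with curvature $\Theta$. The induced connection on $\W$ has curvature $\mathrm{ad}\,\widehat\Theta$, where
$$
\widehat\Theta=\frac1{2h}\sum\Theta_{il}(x_iy_l+y_lx_i)=\frac1h\sum\Theta_{il}x_iy_l+\frac12\mathrm{tr}\,\Theta .
$$
We can write $d=\nabla_0+\mathrm{ad}\,\gamma$ with $\gamma\in\Omega^1_S\otimes h^{-1}\W$. Since $d^2=0$, the form $c=-(\widehat\Theta+\nabla_0\gamma+\gamma^2)$ is central. This is Fedosov's expression for the period class of \cite{BK}. With the sign convention of \cite{BC},
$$
[c]=\pi^*j^*(h^{-1}[\omega]+\omega_1+h\omega_2+\ldots),
$$
and the first term is zero because $Y$ is Lagrangian.

Put $\M=\W\otimes_{\Oh}M$, with its flat connection $d$. Locally $M$ has a finite free resolution lifting one of $F$. Since $\W/h\W$ is flat over $\OO_X$, it follows that $\M$ is complete and has no $h$-torsion. The $y_i$ act nilpotently on $\M/h\M$, so $\M$ is coherent over the commutative subalgebra $\OO_S[[x,h]]$.

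The Koszul complex $\mathcal{K}=\Lambda^\bullet\pi^*\Omega^1_Y\otimes\M$ of the $x_i$ therefore has finitely generated homology over the regular ring $A[[h]]$. Its class in $K_0(A[[h]])=K_0(A)$ is that of $\mathcal{K}/h\mathcal{K}$. Filter $F$ by powers of $I$, and note that the $x_i$ define the graph of $\pi$ in its formal neighborhood in $S\times Y$. We find
\begin{equation}\label{kclass}
[\mathcal{K}]=\sum_k\pi^*[I^kF/I^{k+1}F].
\end{equation}

Now invert $h$. The elements of $\M[h^{-1}]$ annihilated by a power of $x_1$ form a submodule stable under $y_1$. By finite generation a single power $x_1^a$ annihilates it. Then so does $[y_1,x_1^a]=ahx_1^{a-1}$, and by induction the submodule is zero. Repeating this on successive quotients shows that $\mathcal{K}[h^{-1}]$ is a resolution of the $A((h))$-module
$$
E=\big(\M/\textstyle\sum x_i\M\big)[h^{-1}].
$$
The connection $d-\gamma$ on $\M[h^{-1}]$ is compatible with $\nabla_0$ on $\W$, so it descends to $E$. Its curvature is $-\nabla_0\gamma-\gamma^2=\widehat\Theta+c$, which acts on $E$ by the scalar form $\frac12\mathrm{tr}\,\Theta+c$.

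The module $E$ is projective. Indeed, its Fitting ideals are stable under derivations of $A$. A nonzero stable ideal of $A((h))$ is the unit ideal, since its leading coefficients form a nonzero stable ideal of $A$. Apply Chern--Weil theory in the complex $\Omega^\bullet_A((h))$ and use (\ref{kclass}). This gives
$$
\ch(F)=r(F)\exp(\theta+hj^*\omega_2+h^2j^*\omega_3+\ldots).
$$
A nonzero coherent sheaf on $Y$ has a nonzero Hilbert polynomial, so $\ch(F)\neq0$ and $r(F)>0$. The left side does not depend on $h$, and the other assertions follow.
\end{proof}

\section{Semistable sheaves and graded Higgs bundles.}

A \textit{Higgs sheaf} is a module over $\Sym T_Y$ which is coherent over $\OO_Y$. Stability of Higgs sheaves always means slope stability with respect to $H$, tested on all Higgs subsheaves. The Poisson bracket identifies $\Sym T_Y$ with $\bigoplus I^k/I^{k+1}$. Hence a finite decreasing filtration of $F$ with $IF^k\subset F^{k+1}$, which we call an \textit{$I$-filtration}, gives a graded Higgs sheaf $\gr F$.

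The next two arguments adapt the method of Langton \cite{Lt}, cf. also \cite{S4} and Section 2.B of \cite{HL}. They share the following observation, valid both for sheaves supported on $Y$ and for Higgs sheaves. Let $E_0,E_1,\ldots$ be pure unstable objects, with maximal destabilizing subobjects $B_m$ and quotients $Q_m=E_m/B_m$. Suppose there are exact sequences
\begin{equation}\label{mod}
0\to Q_m\to E_{m+1}\to B_m\to0.
\end{equation}
Nonzero subobjects of $Q_m$ have slope less than $\mu(B_m)$. Thus $\mu(B_{m+1})\leq\mu(B_m)$, and equality forces $B_{m+1}\cap Q_m=0$. These slopes have bounded denominators and exceed $\mu(E_0)$. So for large $m$ the rank and slope of $B_m$ are constant, and
\begin{equation}\label{incl}
B_{m+1}\subset B_m,\qquad Q_m\subset Q_{m+1},\qquad B_m/B_{m+1}\simeq Q_{m+1}/Q_m.
\end{equation}

\begin{lemma}\label{filt}
A semistable sheaf $F$ supported on $Y$ has an $I$-filtration such that $\gr F$ is a torsion free semistable Higgs sheaf.
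\end{lemma}

\begin{proof}
If $I^aF=0$, let $F^k$ be the subsheaf annihilated by $I^{a-k}$, for $0\leq k\leq a$. Each $F/F^k$ embeds locally in a sum of copies of $F$, so $\gr F$ is torsion free on $Y$.

If $\gr F$ is unstable, its maximal destabilizing subsheaf $B$ is graded by uniqueness. Replace each $F^k$ by the preimage of $B^k$ in $F^k$. This is again an $I$-filtration. Its associated graded is an extension as in (\ref{mod}), in which the degrees of $B$ are unchanged and those of $Q=\gr F/B$ are lowered by one.

Suppose the process never stops. For large $m$ the inclusions (\ref{incl}) are inclusions of torsion free sheaves of equal rank. Hence $B_m$ stays in the same degrees while $Q_m$ moves down at every step. Eventually $B_m=\gr F^k$ for a term $F^k$ of the current filtration. Then $\mu(F^k)>\mu(F)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cat}(b)]
The periods vanish by Proposition \ref{chern}, and by the same proposition it is enough to make $M'/hM'$ semistable. Put $M_0=M$ and $E_m=M_m/hM_m$. Let $B_m\subset E_m$ be the largest subsheaf of dimension less than $n$ if this is nonzero, and the maximal destabilizing subsheaf otherwise. Put $Q_m=E_m/B_m$ and $M_{m+1}=\ker(M_m\to Q_m)$. We obtain the sequences (\ref{mod}).

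Suppose that no $E_m$ is semistable. If one of them is pure, so are all later ones, and (\ref{incl}) holds for large $m$. If none is pure, (\ref{incl}) holds because $Q_m$ is pure, and the nonnegative integers $c_1(B_m)H^{n-1}$ stabilize. In both cases $Q_{m+1}/Q_m$ eventually has codimension at least two in $Y$. The $Q_m$ then form an increasing chain in their common coherent $S_2$ hull, so they stabilize.

After renumbering, multiplication by $h$ gives isomorphisms $M_m/M_{m+1}\simeq M_{m+1}/M_{m+2}$ for all $m\geq0$. Thus $\varprojlim M_0/M_m$ is a quantization of $Q_0$. Proposition \ref{chern} for $E_0$ and $Q_0$ gives $\ch(B_0)=r(B_0)e^\theta$. So $B_0$ has positive rank and the same slope as $E_0$, contrary to its choice.
\end{proof}

Consider the graded Higgs bundles $G$ which are stable and satisfy $\ch(G)=r(G)e^\theta$. Choose representatives $G_i$ of their classes up to isomorphism and shift. Let $\B$ be a sheaf of graded algebras with a surjection onto $\Sym T_Y$. Denote by $\CC(\B)$ the category of graded $\B$-modules which are finite iterated extensions of the $G_i(d)$.

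By stability, the $G_i(d)$ have only scalar endomorphisms and there are no nonzero morphisms between different ones. It follows, cf. Section 1.2 of \cite{Ri}, that $\CC(\B)$ is closed under kernels, cokernels and extensions. It is an abelian category with finite dimensional spaces of morphisms, its objects have finite length, and its simple objects are the $G_i(d)$.

We use two facts about a torsion free semistable Higgs sheaf $G$ on a smooth polarized complex projective variety. The first is the Bogomolov inequality $\Delta(G)H^{n-2}\geq0$, see \cite{S1}, \cite{La}. The second is Theorem 2 of \cite{S2}: if $G$ is reflexive, $c_1(G)=0$ and $\ch_2(G)H^{n-2}=0$, then $G$ is an iterated extension of stable Higgs bundles with vanishing rational Chern classes.

\begin{lemma}\label{refl}
A reflexive semistable graded Higgs sheaf $G$ of rank $r$ with $c_1(G)=r\theta$ and $\Delta(G)H^{n-2}=0$ belongs to $\CC(\Sym T_Y)$.
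\end{lemma}

\begin{proof}
By \cite{BG} there is a finite flat cover $f:Y'\to Y$ with $Y'$ smooth and $f^*\det G\simeq L^{\otimes r}$ for a line bundle $L$. Finite pullback preserves semistability in characteristic zero, so Simpson's theorem applies to $f^*G\otimes L^{-1}$. By induction on the number of stable factors, its conclusion also holds for every saturated Higgs subsheaf of degree zero and for the quotient by it. Apply this to the pullback of a Jordan--H\"older filtration of $G$. By flat descent and injectivity of $f^*$ on cohomology, $G$ is an iterated extension of stable Higgs bundles with Chern characters proportional to $e^\theta$.

Such extensions form an abelian category. In it take a nonzero graded subobject $G'\subset G$ of least rank. The socle of $G'$ is graded, so $G'$ is semisimple. A nonzero homogeneous endomorphism of $G'$ has zero kernel, hence is invertible and has degree zero. Thus $\mathrm{End}(G')$ is a division algebra and $G'$ is stable. Now repeat with $G/G'$.
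\end{proof}

\begin{prop}\label{struct}
For a nonzero coherent sheaf $F$ supported on $Y$ the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is semistable and satisfies conditions 2 and 3 of Theorem \ref{main};
\item[(b)] $F\in\SSS$;
\item[(c)] $F$ has an $I$-filtration with $\gr F\in\CC(\Sym T_Y)$.
\end{enumerate}
Such a sheaf is Cohen--Macaulay.
\end{prop}

\begin{proof}
Assume (c). Then $F$ is an iterated extension of vector bundles on $Y$, hence Cohen--Macaulay, and $\ch(F)=re^\theta$. It is semistable because each subsheaf of $F$ induces a Higgs subsheaf of $\gr F$. This gives (a) and (b).

Assume (a) or (b), and take $G=\gr F$ from Lemma \ref{filt}. Put $T=G^{**}/G$. Then
$$
0\leq\Delta(G^{**})H^{n-2}=-2r\,\ch_2(T)H^{n-2}\leq0.
$$
So the support $Z$ of $T$ has codimension at least three in $Y$, and $G^{**}\in\CC(\Sym T_Y)$ by Lemma \ref{refl}. It remains to show that $T=0$. In case (b) this follows from $\ch(T)=0$.

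In case (a), local freeness of $G^{**}$ gives $\mathcal{H}^0_Z(G)=\mathcal{H}^2_Z(G)=0$ and $\mathcal{H}^1_Z(G)=T$. Therefore $\mathcal{H}^1_Z(F)$ has a filtration with associated graded $T$. But $\mathcal{H}^1_Z(F)=0$ by the condition $S_2$.
\end{proof}

Finally, we recall Simpson's metrics. By Theorem 1 and Proposition 3.4 of \cite{S1}, each $G_i$ has a Hermitian metric with orthogonal graded pieces for which the connection $D'+D''$ has scalar curvature. Here
$$
D''=\bar\partial+\varphi,\qquad D'=\partial+\varphi^*,
$$
$\varphi$ is the Higgs field and $\partial+\bar\partial$ is the Chern connection. The scalar is $1/r(G_i)$ times the curvature of $\det G_i$. By the $\partial\bar\partial$-lemma we can rescale the metrics so that it is the same $(1,1)$-form $\rho$ for all $i$. Thus
\begin{equation}\label{curv}
D'^2=D''^2=0,\qquad D'D''+D''D'=\rho.
\end{equation}
The holomorphic structure $\bar\partial+\varphi^*$ on $G_i$ defines, by GAGA, an algebraic bundle $V$ with a flat connection on $\mathbb{P}(V)$ and $c_1(V)=r(V)\theta$. If $j^*\omega_k=0$ for $k\geq2$, then $V$ has a quantization $V_h$ by \cite{BC}.

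If there are no $G_i$ at all, then $\SSS=0$ and Theorem \ref{cat}(a) is trivial. So in proving it we may, and do, fix a nonzero vector bundle $V$ on $Y$ with a quantization $V_h$.

\section{The Rees algebra of a quantization.}

Put $I_h^k=\Oh$ and $I^k=\OO_X$ for $k\leq0$, and consider the graded algebra
$$
R=\bigoplus_{k\in\mathbb{Z}}I_h^k\,t^{-k}\subset\Oh[t,t^{-1}].
$$
It contains the central elements $t$ of degree $-1$ and $u=ht^{-1}$ of degree $1$, with $h=tu$. Write $R_0=R/tR$.

\begin{lemma}\label{rees}
We have $R/uR=\bigoplus I^kt^{-k}$ and $R/(t,u)=\Sym T_Y$. The algebra $R_0$ is the Rees algebra $\bigoplus D_{\leq k}u^k$ of a sheaf $D$ of twisted differential operators on $Y$, whose Picard algebroid $\LL=D_{\leq1}$ has class $\theta$.
\end{lemma}

\begin{proof}
Locally lift a regular sequence generating $I$ to $y_1,\ldots,y_n\in I_h$. We have $[\Oh,\Oh]\subset h\Oh$ and $[I_h,I_h]\subset hI_h$. So modulo $hI_h^{k-1}$, a section of $I_h^k$ has the form $\sum_{|\alpha|=k}a_\alpha y^\alpha$. If it is divisible by $h$, the $a_\alpha$ reduce to a relation among monomials in a regular sequence. Such relations are generated by the expressions $y_i\cdot y^{\beta+e_l}-y_l\cdot y^{\beta+e_i}$, whose values in $\Oh$ lie in $hI_h^k$. Hence $I_h^k\cap h\Oh=hI_h^{k-1}$, which proves the first assertion.

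Since $t$ is not a zero divisor in $R/uR$, the element $u$ is not a zero divisor in $R_0$. So $R_0$ is the Rees algebra of the filtered algebra $D=R_0/(u-1)$. We have $\gr D=\Sym T_Y$ with its standard bracket, so $D$ is a sheaf of twisted differential operators. With its left $\OO_Y$-module structure, $\LL=I_h/I_h^2$ is the algebroid $\LL^+(\Oh)$ of Section 1 in \cite{BC}. Its class is $\theta$ by Proposition 2 of \textit{loc. cit.}
\end{proof}

Let $\D=\bigcup h^{-k}I_h^k\subset\Oh[h^{-1}]$. Then $R[u^{-1}]=\D[u,u^{-1}]$ and $\D/h\D=D$. Put $\D_m=\D/h^m\D$. Since $I_hV_h\subset hV_h$, the algebra $\D$ acts on $V_h$. We use this action to show that $\D_m$ is a trivial deformation of $D$ up to Morita equivalence.

\begin{lemma}\label{morita}
Let $\{U_a\}$ be a finite affine cover of $Y$. There are $\C[h]$-algebra isomorphisms $\psi_a:D[h]/h^m\to\D_m$ over $U_a$, equal to the identity modulo $h$, and sections $g_{ab}$ of $1+h\D_m$ over $U_a\cap U_b$, such that
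$$
\psi_a=\mathrm{Ad}(g_{ab})\psi_b,\qquad g_{ab}g_{bc}=g_{ac}.
$$
\end{lemma}

\begin{proof}
For affine $U$, the Hochschild cohomology $H^q(\OO(U),D(U))$ is $\OO(U)$ for $q=0$ and vanishes for $q>0$. Indeed, the assertion is local. In \'etale coordinates $x_i$ these groups are computed by the Koszul complex of the operators $\mathrm{ad}\,x_i$, which is the polynomial de Rham complex in the variables $\partial_i$.

By induction on $m$, the inclusion $\OO_Y\subset D$ therefore lifts over $U_a$ to an algebra homomorphism $s_a:\OO_Y\to\D_m$. (A lift on sections extends to the sheaf by localization.) For the same reason, the centralizer of $s_a$ is $s_a(\OO_Y)[h]/h^m$, every derivation $\OO_Y\to\D_m$ along $s_a$ is inner, and $s_a=\mathrm{Ad}(g_{ab})s_b$ for some $g_{ab}\equiv1$ modulo $h$.

Through $s_a$, the sheaf $V_h/h^mV_h$ becomes a locally free $\OO_{U_a}[h]/h^m$-module $V_a$ of rank $r=r(V)$. Choose isomorphisms $\det V_a\simeq(\det V)[h]/h^m$ lifting the identity. The element $g_{ab}$ gives a linear isomorphism $V_b\to V_a$. Its determinant is a function congruent to $1$ modulo $h$, and has a unique $r$-th root of the same kind. Dividing by this root we achieve $\det g_{ab}=1$. Now $g_{ab}g_{bc}g_{ac}^{-1}$ centralizes $s_a$, so it is a function. Its $r$-th power is $1$, hence it equals $1$.

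Let $\ell$ be a section of $\LL$ with symbol $\xi\in T_Y$. There is $\tilde\ell\in\D_m$ with $[\tilde\ell,s_a(f)]=s_a(\xi f)$ for all $f$, unique up to adding a function. It acts on $V_a$ as an operator with scalar symbol $\xi$, and so it acts on $\det V_a$. Adding a function $f$ changes the latter action by $rf$. There is thus a unique choice $\psi_a(\ell)$ of $\tilde\ell$ which acts on $(\det V)[h]/h^m$ as $\ell$ does.

By uniqueness, $\psi_a$ extends $s_a$, is left $\OO_Y$-linear, preserves brackets, lifts the identity and satisfies $\psi_a=\mathrm{Ad}(g_{ab})\psi_b$. It extends to the enveloping algebra $D$. The resulting map $D[h]/h^m\to\D_m$ is an isomorphism, since it is one modulo $h$ and both sides are flat over $\C[h]/h^m$.
\end{proof}

The maps $\psi_a$ need not respect the subalgebra $R\subset\D[u,u^{-1}]$, since they can have poles in $u$. A change of parameter absorbs these poles.

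\begin{prop}\label{base}
Fix $m\geq1$. For $N$ large enough and $\tau$ a variable of degree $-N-1$, the categories of graded modules over
$$
R'=R[\tau]/(t-u^N\tau,\ \tau^m)\qquad\text{and}\qquad R_0[\tau]/\tau^m
$$
are equivalent. The equivalence commutes with shifts and with the actions of $u$ and $\tau$, and is the identity on modules annihilated by $\tau$.
\end{prop}

\begin{proof}
As $t$ is not a zero divisor in $R$, the element $\tau$ is not a zero divisor in $R[\tau]/(t-u^N\tau)$. So $R'$ is flat over $\C[\tau]/\tau^m$, and $R'/\tau R'=R_0$. In particular $R'$ has no $u$-torsion. It is therefore the subalgebra of $\D_m[u,u^{-1}]$ generated by the image of $R$ and by $\tau=hu^{-N-1}$.

For a fixed section $v$ of $\D_m$, the product $u^dv$ lies in the image of $R$ for all large $d$. Hence for fixed $v$ and $e$,
\begin{equation}\label{pole}
hu^ev=\tau u^{N+1+e}v\in\tau R'\qquad\text{for all large }N.
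\end{equation}
Extend $\psi_a$ linearly over $\C[u,u^{-1}]$. Choose finitely many homogeneous generators of each algebra $R_0(U_a)$ and lift them to sections of $R/t^mR$. The image of a generator under $\psi_a$ differs from its lift by an element of the form $hu^ev$. Take $N$ such that (\ref{pole}) holds for these differences and for all the $g_{ab}-1$.

Then $\psi_a$ maps $R_0[\tau]/\tau^m$ into $R'$, first on sections over $U_a$ and then, by localization, as sheaves. This map is the identity modulo $\tau$, so it is an isomorphism by flatness. The $g_{ab}$ are sections of $1+\tau R'$ of degree zero. Given a graded $R'$-module, pull back its restriction to $U_a$ along $\psi_a$ and glue the results by the action of the $g_{ab}$. This is the required functor, and the reverse construction gives its inverse.
\end{proof}

\section{Trivializing the deformation by steps.}

It is convenient to replace the categories $\CC(\B)$ by algebras. Let $P$ be the product of the projective covers of the $G_i$ in the category of pro-objects of $\CC(\B)$. Apply Gabriel's description of categories of finite length, Chapter IV of \cite{Ga}, to the generator $\prod_dP(d)$. It gives an algebra $\Lambda(\B)$, the completion of $\bigoplus_d\Hom(P,P(d))^{op}$, which is an inverse limit of finite dimensional graded algebras. The category $\CC(\B)$ is equivalent to that of finite dimensional continuous graded $\Lambda(\B)$-modules. Below, maps between such algebras are continuous and homogeneous, and homomorphisms have degree zero.

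We need three formal properties of this construction.
\begin{enumerate}
\item[(i)] A homogeneous central section $z$ of $\ker(\B\to\Sym T_Y)$ defines a central topologically nilpotent element of $\Lambda(\B)$. Since $\CC(\B/z)$ consists of the objects annihilated by $z$, we have $\Lambda(\B/z)=\Lambda(\B)/z$.
\item[(ii)] For a central variable $\tau$ of nonzero degree, an object of $\CC(\B[\tau])$ is an object of $\CC(\B)$ with an endomorphism of that degree, necessarily nilpotent. Hence $\Lambda(\B[\tau])=\Lambda(\B)[[\tau]]$.
\item[(iii)] A $\C$-linear equivalence which commutes with shifts and fixes the $G_i$ preserves $P$. So it induces an isomorphism of algebras, which respects any central elements respected by the equivalence.
\end{enumerate}
Put
$$
\Lambda=\Lambda(R),\qquad\Lambda_1=\Lambda/t=\Lambda(R_0),\qquad\Lambda_0=\Lambda/(t,u)=\Lambda(\Sym T_Y).
$$
The first step, in the direction of $u$, is a graded and twisted form of the argument in Section 3 of \cite{S2}.

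\begin{lemma}\label{hodge}
There is an isomorphism of graded $\C[u]$-algebras $\Lambda_1\simeq\Lambda_0[[u]]$.
\end{lemma}

\begin{proof}
Give forms of type $(p,q)$ the weight $-p$, and add this to the grading of the coefficient bundle. Then $D''$ has weight $0$ and $D'$ has weight $-1$. Consider pairs $(E,\eta)$, where $E$ is a finite ordered direct sum of bundles $G_i(d)$ and $\eta$ is a smooth, strictly triangular, $\mathrm{End}(E)$-valued $1$-form of weight zero with
$$
D'\eta=0,\qquad D''\eta+\eta^2=0.
$$
The operator $D''+\eta$ makes $E$ an object of $\CC(\Sym T_Y)$.

By (\ref{curv}), each $\mathcal{H}om(G_i,G_l)$ is a harmonic bundle. Lemma 2.2 of \cite{S2} states that for a harmonic bundle the inclusion of $(\ker D',D'')$ into the complex of all smooth forms, with differential $D''$, is a quasi-isomorphism. By triangularity the same holds, in each weight, for the complex of forms with values in homomorphisms between two pairs, with the differential twisted by their forms $\eta$.

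On $H^0$ this says that every morphism between the Higgs bundles of two pairs commutes with $D'$. On $H^1$ it says that every extension of two such bundles has a $D'$-closed cocycle, and so again comes from a pair. Thus the pairs form a category equivalent to $\CC(\Sym T_Y)$.

On $E[u]/u^k$ consider the operator $\mathbb{D}=D''+\eta+uD'$. It has weight zero, and $\mathbb{D}^2=u\rho$ by (\ref{curv}). Its $(0,1)$ part is a holomorphic structure. By Lemma \ref{rees}, $\LL$ is $1/r(G_i)$ times the Atiyah algebroid of $\det G_i$, for any fixed $i$. The Chern connection therefore gives a smooth splitting $\sigma:T_Y\to\LL$ with curvature $\rho$. Let $u(f+\sigma(\xi))$ act by $uf+\mathbb{D}_\xi$. The equation $\mathbb{D}^2=u\rho$ means that holomorphic sections of $u\LL$ act by holomorphic operators which satisfy the relations of $R_0$. By GAGA we obtain linear functors
$$
L_k:\CC(\Sym T_Y)\to\CC(R_0).
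$$
Here $L_1$ is the inclusion, $L_k(E)$ is flat over $\C[u]/u^k$, and $L_{k+1}/u^k=L_k$.

Extend $L=\varprojlim L_k$ to pro-objects. Let $P$ and $P_0=P/uP$ be the projective objects defining $\Lambda_1$ and $\Lambda_0$. The element $u$ is injective on $L(P_0)$, with cokernel $P_0$. Lift $P\to P_0$ to a map $P\to L(P_0)$. Its cokernel is zero modulo $u$, and so vanishes by Nakayama's lemma. By injectivity of $u$ on $L(P_0)$, the same then applies to its kernel. Thus $P\simeq L(P_0)$. It follows that $u$ is not a zero divisor in $\Lambda_1$, and that $L$ gives an algebra section $\Lambda_0\to\Lambda_1$. This section extends to the required isomorphism.
\end{proof}

The second step is in the direction of $t$. Proposition \ref{base} shows that each obstruction is annihilated by a power of $u$, and Lemma \ref{hodge} allows us to cancel that power.

\begin{prop}\label{triv}
There is an isomorphism of graded $\C[t,u]$-algebras $\Lambda\simeq\Lambda_0[[t,u]]$.
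\end{prop}

\begin{proof}
Identify $\Lambda_1$ with $\Lambda_0[[u]]$. We construct compatible $\C[u]$-algebra sections $s_k:\Lambda_1\to\Lambda/t^k$, starting with $s_1=\mathrm{id}$. Suppose $s_k$ is given. Proposition \ref{base} and properties (i)--(iii) give, for some $N$, a $\C[u,\tau]$-algebra isomorphism
$$
\Lambda[[\tau]]/(t-u^N\tau,\ \tau^{k+1})\simeq\Lambda_1[\tau]/\tau^{k+1}.
$$
After composing with an automorphism of $\Lambda_1$, it is the identity modulo $\tau$. We get a homomorphism
$$
p:\Lambda/t^{k+1}\to\Lambda_1[\tau]/\tau^{k+1},\qquad p(t)=u^N\tau.
$$
For $a\in\Lambda_1$ we have $p(t^ka)=u^{Nk}\tau^ka$. Hence multiplication by $t^k$ is a bijection $\Lambda_1\to t^k\Lambda/t^{k+1}\Lambda$.

The composition $ps_k$ extends to an automorphism of $\Lambda_1[\tau]/\tau^k$ equal to the identity modulo $\tau$. It has the form $\exp(\sum_{0<l<k}\tau^l\delta_l)$ for $\C[u]$-linear derivations $\delta_l$ of $\Lambda_1$. The same formula defines an automorphism modulo $\tau^{k+1}$. Composing $p$ with its inverse, we may assume that $ps_k(a)=a$ modulo $\tau^k$.

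Surjections of linearly compact vector spaces split, so we can lift $s_k|_{\Lambda_0}$ to a continuous graded linear map $s:\Lambda_0\to\Lambda/t^{k+1}$. Write
$$
ps(a)=a+\tau^kb(a),\qquad b:\Lambda_0\to\Lambda_0[[u]].
$$
Adding $t^kb'$ to $s$ adds $u^{Nk}b'$ to $b$. We can therefore arrange that all values of $b$ are polynomials in $u$ of degree less than $Nk$. Now define $c(a,a')\in\Lambda_0[[u]]$ by $s(a)s(a')-s(aa')=t^kc(a,a')$. Applying $p$ gives
$$
u^{Nk}c(a,a')=a\,b(a')-b(aa')+b(a)\,a'\qquad(a,a'\in\Lambda_0).
$$
The right side has degree less than $Nk$ in $u$, so $c=0$. Thus $s$ is multiplicative. It is unital because $s(1)$ is an invertible idempotent. Its $\C[[u]]$-linear extension is $s_{k+1}$.

In the limit we obtain a homomorphism $\Lambda_1[[t]]\to\Lambda$. It is bijective on each quotient of the $t$-adic filtration, and both sides are complete, so it is an isomorphism.
\end{proof}

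\begin{proof}[Proof of Theorem \ref{cat}(a)]
Proposition \ref{triv} gives an isomorphism $\Lambda\simeq(\Lambda/u)[[u]]$ equal to the identity modulo $u$. So there is an equivalence
\begin{equation}\label{equiv}
\CC\big((R/u)[u]\big)\simeq\CC(R),
\end{equation}
which commutes with shifts, $t$ and $u$, and is the identity on objects annihilated by $u$. It remains to set $t=1$.

Let $\A$ be $\Oh$ or $\OO_X[[h]]$, let $J\subset\A$ be the preimage of $I$, and put $R_\A=\bigoplus J^kt^{-k}$. For $\A=\OO_X[[h]]$ this algebra agrees with $(R/u)[u]$ modulo every power of $u$, by Lemma \ref{rees}. Thus the two sides of (\ref{equiv}) are the two categories $\CC(R_\A)$. Call a finite decreasing filtration of an $\A$-module $M$ \textit{admissible} if $JM^k\subset M^{k+1}$ and $\gr M\in\CC(R_\A)$.

We claim that the modules which have an admissible filtration are closed under kernels, cokernels and extensions. A morphism $f:M\to M'$ between two of them preserves the filtrations after a shift. In the spectral sequence of this two-term filtered complex, the differentials are homogeneous $R_\A/t$-linear maps. All pages therefore lie in $\CC(R_\A)$. In particular, the induced filtrations on $\ker f$ and $\mathrm{coker}\,f$ are admissible. For an extension $0\to M'\to M\to M''\to0$, take the preimage of the filtration of $M''$, followed by the filtration of $M'$. This proves the claim.

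By Proposition \ref{struct}, such modules annihilated by $h$ are exactly the objects of $\SSS$. Filtering by powers of $h$, we see that $M$ has an admissible filtration if and only if $M\in\SSS(\A)$. In particular $\SSS(\A)$ is abelian, with kernels and cokernels computed as sheaves.

To an admissibly filtered module attach $\M=\bigoplus M^kt^{-k}$ and the quotients $\M_m=\M/t^m\M$. These are objects of $\CC(R_\A)$, flat over $\C[t]/t^m$, with $\M_{m+1}/t^m\simeq\M_m$. Conversely, any such system stabilizes in each degree. Its limit $\M$ has no $t$-torsion, vanishes in large degrees, and multiplication by $t$ is bijective in very negative degrees. So $\M$ comes from an admissible filtration on $\M/(t-1)\M$. Thus filtered modules are equivalent to such systems.

Flatness over $\C[t]/t^m$ means that $\ker t=\mathrm{im}\,t^{m-1}$, which is preserved by (\ref{equiv}). Hence (\ref{equiv}) identifies the admissibly filtered modules over the two algebras. Finally, $\Hom_\A(M,M')$ is the direct limit, along multiplication by $t$, of the spaces of graded morphisms from $\M$ to shifts of $\M'$. We obtain an equivalence $\SSS(\OO_X[[h]])\simeq\SSS(\Oh)$. It commutes with $h=tu$ and is the identity on $\SSS$.
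\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{chern} and \ref{struct} give the necessity of conditions 1--3 and the assertions about conditions 2 and 3. Conversely, if all three hold then $F\in\SSS$ and Theorem \ref{cat}(a) applies. A quantization of $F$ is the same as a system of $\Oh/h^k$-modules $M_k$, flat over $\C[h]/h^k$, with isomorphisms $M_{k+1}/h^k\simeq M_k$ and $M_1\simeq F$. All the $M_k$ lie in $\SSS(\Oh)$. Formal deformations have the same description in $\SSS(\OO_X[[h]])$. The equivalence therefore identifies the two groupoids, and the trivial deformation $F[[h]]$ gives a quantization of $F$.
\end{proof}

\section{Remarks and open questions.}

\begin{itemize}

\item Suppose that $n\geq2$ and $H=K_Y$ is ample, and let $F$ be a line bundle on the subscheme defined by $I^2$. Then $\gr F=L\otimes(\OO_Y\oplus T_Y)$ with $L=F/IF$. A Higgs subsheaf of smaller rank lies in $L\otimes T_Y$. The bundle $T_Y$ has negative slope and is semistable, since $Y$ is K\"ahler--Einstein. Hence $F$ is semistable, and
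$$
\Delta(F)=2(n+1)c_2(Y)-nc_1(Y)^2.
$$
By Yau's theorem \cite{Ya}, $\Delta(F)H^{n-2}$ vanishes exactly for quotients of the ball. So, given conditions 1 and 3, $F$ has a quantization if and only if $Y$ is a ball quotient. Neither of its two layers has one.

\item \textit{For every $N\geq2$ there is a sheaf satisfying conditions 1--3 which lifts to an $\Oh/h^N$-module flat over $\C[h]/h^N$, but has no quantization.}

Take $Y=\mathbb{P}^1\subset X=T^*\mathbb{P}^1$. Let $D$ be the differential operators twisted by $\frac12c_1(\OO(1))$. In the coordinates $x$ and $w=1/x$ they are glued by $w\partial_w=\frac12-x\partial_x$. Let $\Oh$ be the $h$-adic microlocalization of the Rees algebra of $D$. Then $\theta$ has degree $\frac12$. Also $\omega_k=0$ for $k\geq2$, since $\Oh$ is invariant under simultaneous rescaling of $h$ and of the fibers.

No nonzero sheaf supported on $Y$ has a quantization. Otherwise Theorem \ref{cat}(b) and Section 2 would give a projectively flat bundle of slope $\frac12$ on $\mathbb{P}^1$, whereas every projectively flat bundle there is of the form $\OO(d)^{\oplus r}$.

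Now put $r=2^{N-1}$ and $m_l=3^l/2$ for $1\leq l\leq N$. Let $a_1<\ldots<a_r$ be the sums of an even number of distinct $m_l$, and let $b_1,\ldots,b_r$ be the sums of an odd number. The $a_i$ are distinct integers, and so are the numbers $\frac12-b_i$. Since $\prod(1-e^{m_lz})$ vanishes to order $N$ at $z=0$, we have $\sum a_i^k=\sum b_i^k$ for $k<N$. By Newton's identities,
$$
q(z):=\prod(z-ha_i)\equiv\prod(z-hb_i)\pmod{h^N}.
$$
Let $W=\C[h,z]/(h^N,q(z))$, and let $hx\partial_x$ act on $\C[x,x^{-1}]\otimes W$ as $hx\partial_x\otimes1+1\otimes z$. The basis $f_i=x^{-a_i}\prod_{l<i}(z-ha_l)$ satisfies
$$
h\partial_x\cdot f_i=x^{a_{i+1}-a_i-1}f_{i+1}\quad(i<r),\qquad h\partial_x\cdot f_r=0,
$$
so it extends the module over $x=0$. The same formulas extend it over $w=0$, with $z$ replaced by $\frac h2-z$ and the $a_i$ by the numbers $\frac12-b_i$ in increasing order.

The result is flat over $\C[h]/h^N$. Its reduction $F$ is a nilpotent Higgs bundle, that is, a Cohen--Macaulay sheaf on $X$ supported on $Y$. Operators whose symbol is invertible along an open subset of $Y$ act invertibly there, so the action extends to $\Oh/h^N$. Finally, $\deg F=\sum a_i+\sum(\frac12-b_i)=r/2$, which is condition 3.

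\item Projectivity of $Y$ is essential to our method, which relies on harmonic metrics. For vector bundles which are unstable, or live on a non-projective $Y$, the criterion of \cite{BC} is still the one to use. For unstable sheaves on a thickening of $Y$ we have only Proposition \ref{chern} and Theorem \ref{cat}(b).

\item It is natural to ask whether Theorem \ref{cat} extends to singular projective Lagrangians, with $\ch(F)=re^\theta$ replaced by the vanishing conditions of Baranovsky and Ginzburg. We have not proved this. The normal cone of a singular Lagrangian is not a cotangent bundle, and we know no substitute for Lemma \ref{hodge} in that setting.

\end{itemize}

\end{document}
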